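\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\dist}{d}

\begin{document}

\title{Counting the holes in the Roos bound for skew cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The skew Roos bound guarantees distance $\delta+r$ when the defining set contains the sum of a progression of length $\delta-1$ and a set of $r+1$ integers with $\gamma\le\delta-2$ holes. It is shown that the holes also contribute. If the differences of these integers have no common factor, then the rank and Hamming distances exceed $\delta+r$ by at least $\min\{\gamma,\lfloor r/2\rfloor(\delta/(\gamma+1)-2)\}$. The result holds over every cyclic extension, and also for ordinary cyclic codes. In the rank metric it is attained for all $r\ge2$ and $\gamma\ge1$ whenever $\gamma+1$ divides $\delta$. A question of Alfarano, Lobillo and Neri on MRD codes is also answered, in the negative.
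\end{abstract}

\section{Introduction}

The minimum distance of a cyclic code can be estimated from additive patterns among the zeros of its generator polynomial. The BCH bound uses an arithmetic progression, and the Hartmann--Tzeng bound \cite{HT} uses a sum of two progressions. Roos \cite{Roos} allowed one of the two progressions to have holes. Later developments include the shift bound of van Lint and Wilson \cite{vLW} and the bounds in \cite{LO,PS}.

Skew cyclic codes \cite{BGU} have a parallel theory, in which the rank metric appears next to the Hamming metric. A BCH bound was given in \cite{CLU}, Hartmann--Tzeng bounds in \cite{GLNN,MP}, and a shift bound in \cite{MP}. Alfarano, Lobillo and Neri \cite{ALN} proved the Roos bound in both metrics. It gives distance at least $\delta+r$ when the defining set contains the integers $b+si+k_j$ for $0\le i\le\delta-2$ and $0\le j\le r$, where $s$ is coprime to the length and the sequence $k_0<\dots<k_r$ has $\gamma=k_r-k_0-r\le\delta-2$ holes. Their theorem has since been carried over to the sum-rank metric \cite{ALNW}, to generalizations of Gabidulin codes \cite{Munoz}, and to skew polycyclic codes \cite{OHA}. In each case the conclusion remains $\delta+r$, so the holes add nothing.

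In this paper we obtain a stronger conclusion from the hypotheses of \cite{ALN}. When the differences $k_j-k_0$ have no common factor, it reads
\begin{equation}\label{eq:intro}
\dist_H(\C)\ \ge\ \dist_R(\C)\ \ge\ \delta+r+\min\left\{\gamma,\ \left\lfloor\frac r2\right\rfloor\max\left\{0,\frac{\delta}{\gamma+1}-2\right\}\right\}.
\end{equation}
This improves on $\delta+r$ as soon as $\gamma\ge1$ and $\delta\ge2\gamma+3$. For large $\delta$ it equals $\delta+k_r-k_0$, as if there were no holes. We also construct codes showing that \eqref{eq:intro} fails if $\delta/(\gamma+1)$ is replaced by anything that yields more than its ceiling does. In particular the threshold $2\gamma+3$ and the coefficient $\lfloor r/2\rfloor$ are optimal. To our knowledge, \eqref{eq:intro} is new for ordinary cyclic codes too.

Several ideas come from other areas. In an ordinary cyclic code, a word of small weight produces many common points of a monomial curve and another rational curve in $\mathbb P^r$. Intersections of curves were bounded by Diaz and by Giuffrida, and large intersections occur on scrolls; see \cite{CFF} and the references there. Giuffrida's bound corresponds to \eqref{eq:intro} with $1$ in place of $\lfloor r/2\rfloor$. This picture guided our statement and examples, although the proofs do not use those results. Lemma \ref{lem:rank} is the minimal basis argument of Forney \cite{Forney}. The proof of Proposition \ref{prop:unit} follows the spirit of Hamidoune's isoperimetric method \cite{Ham} and of Willis's tidy subgroups \cite{Willis}.

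Section \ref{sec:codes} fixes the notation, and Section \ref{sec:semi} restates the rank distance in terms of semilinear maps. Section \ref{sec:rel} studies the relations attached to a word of minimum rank. The bound is proved in Section \ref{sec:bound} and its sharpness in Section \ref{sec:sharp}. Section \ref{sec:mrd} settles Problem 1 of \cite{ALN}, and Section \ref{sec:end} says what remains open.

\section{Skew cyclic codes and defining sets}\label{sec:codes}

We use the setting of \cite[\S4]{ALN}. Let $E/K$ be a cyclic extension of degree $n$ whose Galois group is generated by $\theta$. Let $F$ be an intermediate field, $\mu=[F:K]$ and $\sigma=\theta_{|F}$. A right divisor $g\in F[X;\sigma]$ of $X^n-1$ generates a left ideal $\C$ of $F[X;\sigma]/(X^n-1)$, called a \emph{skew cyclic code}, and a left ideal $\widehat\C\supseteq\C$ of $E[X;\theta]/(X^n-1)$. The rank weight of a word is the $K$-dimension of the span of its entries. Hence the Hamming and rank distances satisfy $\dist_H(\C)\ge\dist_R(\C)\ge\dist_R(\widehat\C)$.

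Fix a normal element $\alpha$ of $E/K$ and put $\beta=\theta(\alpha)\alpha^{-1}$. The \emph{defining set} $T_\beta(g)$ consists of the $i\in\Z$ such that $X-\theta^i(\beta)$ right divides $g$. It is a union of classes modulo $\mu$. For $T\subseteq\Z$ let
\[
\C_T=\Big\{c\in E^n\ \Big|\ \sum_{l=0}^{n-1}c_l\theta^{l+i}(\alpha)=0\text{ for all }i\in T\Big\},\qquad d(T)=\dist_R(\C_T),
\]
where the zero code has distance $\infty$. By \cite[\S4]{ALN}, $\C_T$ is the skew cyclic code over $E$ generated by the least common left multiple of the $X-\theta^i(\beta)$, $i\in T$. Moreover $\widehat\C\subseteq\C_T$ whenever $T\subseteq T_\beta(g)$. We write $[a,a']$ for an interval of integers.

\begin{definition}\label{def:pattern}
A \emph{Roos pattern} is a set $T=\{b+si+k_j\mid 0\le i\le\delta-2,\ 0\le j\le r\}$ with $\delta\ge2$, $(s,n)=1$, $k_0<\dots<k_r$ and $k_r-k_0\le\delta+r-2$. We attach to it
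\[
A=\{k_j-k_0\mid 0\le j\le r\},\quad k=k_r-k_0,\quad \gamma=k-r,\quad h=\lfloor r/2\rfloor,\quad t=\gcd(A).
\]
\end{definition}

Thus $\gamma\le\delta-2$ is the number of holes of $A$. The skew Roos bound \cite[\S6]{ALN} states that $d(T)\ge\delta+r$.

\section{Semilinear spaces}\label{sec:semi}

Let $z$ be a bijective semilinear map of a left vector space over a division ring. For a finite-dimensional subspace $U$ put $\partial_zU=\dim(U+zU)-\dim U$. We call $U$ \emph{stable} if $\partial_zU=0$, and we denote by $U^\circ$ the largest stable subspace of $U$. Write $[u]_p=\langle u,zu,\dots,z^{p-1}u\rangle$.

\begin{lemma}\label{lem:strings}
Let $U,U'$ be finite-dimensional subspaces.
\begin{enumerate}
\item $\partial_z(U+U')+\partial_z(U\cap U')\le\partial_zU+\partial_zU'$.
\item $\partial_z(U+zU)\le\partial_zU$.
\item If $\partial_zU=1$ and $p=\dim U/U^\circ$, then there is a vector $u$ such that $U=U^\circ\oplus[u]_p$ and, for all $j\ge1$,
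\[
\{w\mid [w]_j\subseteq U\}=U^\circ\oplus[u]_{p-j+1}.
\]
The last summand is read as $0$ when $j>p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U^+=U+zU$. Part (1) follows from $(U+U')^+=U^++U'^+$ and $(U\cap U')^+\subseteq U^+\cap U'^+$. Part (2) follows from $zU\subseteq U^+\cap zU^+$.

For (3), let $U_j=\{w\mid[w]_j\subseteq U\}$. Then $\dim U_1/U_2=1$, and $z$ injects $U_{j+1}/U_{j+2}$ into $U_j/U_{j+1}$. So the dimensions drop by one until the chain reaches $U_{p+1}=U^\circ$. Any $u\in U_p\setminus U_{p+1}$ satisfies $z^iu\in U_{p-i}\setminus U_{p-i+1}$ for $0\le i<p$, which proves the claim.
\end{proof}

A \emph{$\theta$-space} is a finite-dimensional $E$-space $V$ with a $\theta$-semilinear map $y$ such that $y^n=1$. By Galois descent, $V\cong E^w$ with $y$ acting as $\theta$ on each coordinate. In particular $V$ has quotient $\theta$-spaces of every dimension up to $w$. A vector \emph{generates} $V$ if it lies in no proper stable subspace. By the Circulant Lemma \cite[\S2]{ALN}, a vector of $E^w$ with $K$-independent entries generates $E^w$.

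\begin{lemma}\label{lem:dist}
The number $d(T)$ is the least dimension of a $\theta$-space $V$ having a generator $v$ such that $\langle y^iv\mid i\in T\rangle\ne V$.
\end{lemma}

\begin{proof}
Let $(m_{jl})\in K^{w\times n}$ and $(b_j)\in E^w$. Put $a_j=\sum_lm_{jl}\theta^l(\alpha)$ and $c_l=\sum_jb_jm_{jl}$. Then
\[
\sum_lc_l\theta^{l+i}(\alpha)=\sum_jb_j\theta^i(a_j)\qquad(i\in\Z).
\]
A word $c\in\C_T$ of rank $w\ge1$ has this form with $(b_j)\neq0$ and $(m_{jl})$ of rank $w$. Then $v=(a_j)$ generates $E^w$, and the functional $(b_j)$ vanishes on $y^iv$ for $i\in T$.

Conversely, a generator $(a_j)$ and a nonzero functional $(b_j)$ with this property determine a word $c\in\C_T$ of rank at most $w$. It is nonzero because the right-hand side is nonzero for some $i$.
\end{proof}

It follows that translating $T$ does not change $d(T)$, so we take $b=k_0=0$ for a Roos pattern. We put $x=y^s$. Since $(s,n)=1$, the maps $x$ and $y$ have the same stable subspaces in a $\theta$-space. From now on $[u]_p$, $U^\circ$ and $\partial$ refer to $x$ unless another map is named.

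\begin{lemma}\label{lem:compare}
Let $T$ be a Roos pattern, and let $V'$ be a $\theta$-space generated by $v'$. Suppose that $y^av'\in[u']_{e+1}$ for some $u'\in V'$ and all $a\in A$. If $\dim V'\ge\delta+e$, then $d(T)\le\delta+e$.
\end{lemma}

\begin{proof}
Pass to a quotient of dimension $\delta+e$. The vectors $y^iv'$ with $i\in T$ lie in the proper subspace $[u']_{\delta+e-1}$, so Lemma \ref{lem:dist} applies.
\end{proof}

\section{Relations of a word of minimum rank}\label{sec:rel}

In this section $T$ is a Roos pattern with $r\ge2$ and $d=d(T)<\infty$. We fix $(V,v)$ as in Lemma \ref{lem:dist} with $\dim V=d$, and we put $D=d-\delta$. For a finite set $B\subset\Z$ and $j\ge0$ let
\[
\rho_j(B)=\dim\sum_{a\in B}y^a[v]_j,\qquad \Delta_j(B)=\rho_{j+1}(B)-\rho_j(B).
\]

\begin{lemma}\label{lem:hull}
We have $\rho_j(A)\le D+j$ for all $j$. Moreover $d>k$ and $D\ge r$.
\end{lemma}

\begin{proof}
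Let $H$ be a hyperplane containing $y^iv$ for all $i\in T$. Then $H^\circ=0$, since otherwise $V/H^\circ$ would contradict the minimality of $d$. As $[y^av]_{\delta-1}\subseteq H$ for $a\in A$, Lemma \ref{lem:strings}(3) gives a vector $u$ with $y^av\in[u]_{D+1}$ for all $a\in A$. This proves the first claim.

The vectors $v,yv,\dots,y^{d-1}v$ form a basis. If $d\le k$, at least $d-\gamma$ of them lie in $[u]_{D+1}$, so $\delta\le\gamma+1$, which is false. Hence $d>k$, and $r+1=\rho_1(A)\le D+1$.
\end{proof}

Now regard $x$ and $y$ also as commuting indeterminates, with $x\lambda=\theta^s(\lambda)x$ and $y\lambda=\theta(\lambda)y$ for $\lambda\in E$. The skew Laurent ring $\mathcal A=E[x^{\pm1},y^{\pm1}]$ acts on $V$. Let $R=E[x;\theta^s]$ and let $\D$ be its division ring of fractions, so that $\mathcal A\subset\D[y^{\pm1}]$.

A \emph{relation supported in $B$} is an element $G\in\bigoplus_{a\in B}Ry^a$ with $Gv=0$. Its \emph{height} is its degree in $x$. Multiplying a relation by $y^i$ on the left translates its support and preserves its height. Let $N_j(B)$ be the left $\D$-span of the relations of height at most $j$ supported in $B$.

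\begin{lemma}\label{lem:rank}
The codimension of $N_j(B)$ in $\bigoplus_{a\in B}\D y^a$ is $\Delta_j(B)$.
\end{lemma}

\begin{proof}
Write relations as $\sum_ix^iG_i$ with $G_i\in\bigoplus_{a\in B}Ey^a$. Let $\Lambda_j$ be the $E$-space of the coefficients $G_j$ of relations of height at most $j$. These relations form an $E$-space of dimension $(j+1)|B|-\rho_{j+1}(B)$, so $\dim\Lambda_j=|B|-\Delta_j(B)$.

Take a basis of $\Lambda_j$ adapted to $\Lambda_0\subseteq\dots\subseteq\Lambda_j$, and lift each element to a relation of least possible height having it as leading coefficient. By cancelling leading terms, every relation of height at most $j$ is an $R$-combination of the lifts. Their leading coefficients are independent, so the lifts are independent over $R$, and hence over $\D$.
\end{proof}

\begin{lemma}\label{lem:short}
Suppose that a nonzero relation of height at most $j$ is supported in $[0,f]$. Then $\Delta_j(B)\le f$ for every interval $B$. Moreover, for every interval $B'\subseteq[0,k]$ with $|B'|=f$,
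\[
\Delta_j([0,k])\le\Delta_j(A)+|B'\setminus A|.
\]
\end{lemma}

\begin{proof}
Let $B'\subseteq B$ be intervals with $|B'|=f$. Using translates of the relation, the monomials on either side of $B'$ can be eliminated, starting from the ends of $B$. So the $y^a$ with $a\in B'$ span $\bigoplus_{a\in B}\D y^a$ modulo $N_j(B)$. For $B=[0,k]$ we have $N_j(A)\subseteq N_j(B)$, so those with $a\in A$ span a space of dimension at most $\Delta_j(A)$ in the quotient. Both claims follow from Lemma \ref{lem:rank}.
\end{proof}

The next result is the source of the term $k/t$ in the bound.

\begin{proposition}\label{prop:unit}
Suppose that $D<k/t$, and let $j\ge1$ satisfy $\Delta_j(A)\le1$. Then $N_j([0,k])$ generates the unit left ideal of $\D[y^{\pm1}]$.
\end{proposition}

\begin{proof}
Assume that it does not. Let $M$ be the quotient of $\mathcal A$ by the left ideal generated by the relations of height at most $j$ supported in $[0,k]$. Let $\tilde v\in M$ be the class of $1$, and let $\pi:M\to V$ be the homomorphism with $\pi(\tilde v)=v$.

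Call $z\in M$ \emph{free} if $Pz\ne0$ for every nonzero $P\in R$. Our assumption implies that $\tilde v$ is free. A \emph{string} is a subspace $[z]_p$ with $z$ free and $p\ge1$. Every nonzero vector of a string is free, and a stable finite-dimensional subspace contains no free vector. So Lemma \ref{lem:strings} gives two facts.
\begin{itemize}
\item If two subspaces with $\partial=1$ share a free vector, then their sum and their intersection have $\partial=1$.
\item A subspace of a string with $\partial=1$ is a string.
\end{itemize}
Call $z$ \emph{good} if it is free, $\pi(z)$ generates $V$, and there is $u\in M$ with $y^az\in[u]_{D+1}$ for all $a\in A$. Such a $u$ is necessarily free.

\smallskip\noindent\emph{Step 1. Let $z$ be free and $J\ge1$. Let $W$ be a finite-dimensional subspace with $\partial W\le1$, $\pi(W)=V$ and $y^a[z]_J\subseteq W$ for all $a\in A$. Then $\dim W\ge J+D$, and in case of equality $z$ is good.}

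Suppose that $\dim W\le J+D$. As $W$ contains a free vector, $\partial W=1$. By Lemma \ref{lem:strings}(3), $W=W^\circ\oplus[u]_p$ and $y^az\equiv P_au\pmod{W^\circ}$, where $0\ne P_a\in R$ and $\deg P_a\le p-J$.

Let $V_0=\pi(W^\circ)$, and let $V_1$ be the smallest stable subspace of $V$ containing $V_0$ and $\pi(z)$. The class of $\pi(u)$ generates $V/V_1$, so its annihilator in $R$ is $R\chi$ with $\deg\chi=\dim V/V_1$. Every $P_a$ lies in $R\chi$. Put $e=p-J-\deg\chi$. The $\theta$-space $V'=V_1/V_0$ is generated by the image $v'$ of $z$, and $y^av'\in[u']_{e+1}$, where $u'$ is the image of $\chi u$. Moreover
\[
e\le D-\dim W^\circ-\deg\chi,\qquad \dim V'\ge d-\deg\chi-\dim W^\circ\ge\delta+e.
\]
Lemma \ref{lem:compare} gives $e\ge D$. Therefore $W^\circ=0$, $\deg\chi=0$ and $\dim W=J+D$, and $z$ is good.

\smallskip\noindent\emph{Step 2. For every $N$ there is a good $z$ such that $Rz$ contains $\tilde v,y^t\tilde v,\dots,y^{Nt}\tilde v$.}

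Let $W_i=\sum_{a\in A}y^a[\tilde v]_i$. By the definition of $M$, $\dim W_i=\rho_i(A)$ for $i\le j+1$, so $\partial W_j\le1$. For $J\ge\max\{j,d\}$, Lemmas \ref{lem:strings}(2) and \ref{lem:hull} give $\partial W_J\le1$ and $\dim W_J\le J+D$. Also $\pi(W_J)=V$. By Step 1, $\tilde v$ is good.

Now let $z$ be good, with associated vector $u$, and let $\tau=a-a'$ with $a,a'\in A$. For $J>d$ put
\[
U=[z]_J,\qquad W=[u]_{J+D},\qquad U'=y^\tau U,\qquad W'=y^\tau W.
\]
Both $U$ and $U'$ lie in the string $y^{-a'}W$, whose dimension is less than $2J$. So they intersect, and there are $p\ge0$ and free vectors $z^\pm$ with $U\cap U'=[z^-]_{J-p}$ and $U+U'=[z^+]_{J+p}$.

The space $W\cap W'$ contains $y^aU$. Hence $W\cap W'$ and $W+W'$ have $\partial=1$ and map onto $V$. Step 1 applies to $(z^-,W\cap W')$ and to $(z^+,W+W')$, and gives
\[
\dim(W\cap W')\ge J-p+D,\qquad \dim(W+W')\ge J+p+D.
\]
The two dimensions add up to $2(J+D)$, so both inequalities are equalities. Thus $z^+$ is good, and $Rz^+\supseteq Rz+y^\tau Rz$. Since $t$ is a sum of elements of $A-A$, repeating this operation proves the claim.

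\smallskip\noindent\emph{Step 3. The contradiction.}

By Step 2, a string $U=[z]_J$ with $z$ good contains $y^{it}\tilde v$ for $0\le i<k/t$. Since $0,k\in A$, we have $\partial_{y^k}U\le D$. By Lemma \ref{lem:strings}(2), $\sum_{i=0}^Ny^{ik}U$ has dimension at most $J+ND$. It contains the $(N+1)k/t$ vectors $y^{it}\tilde v$ with $0\le i<(N+1)k/t$. As $D<k/t$, these are dependent for large $N$. Hence $U_0=\langle y^{it}\tilde v\mid i\ge0\rangle$ is finite-dimensional and $y^t$-stable.

By Step 2 again, $U_0$ lies in a string. Let $U_1=[u_1]_p$ be a shortest one. Then $U_1\cap y^tU_1$ is a string containing $U_0$, so $y^tU_1=U_1$. Therefore $y^t$ preserves the line $\langle u_1\rangle=\{w\mid[w]_p\subseteq U_1\}$. But $\pi(u_1)$ generates $V$, because $\tilde v\in Ru_1$. So $d\le t\le k$, contrary to Lemma \ref{lem:hull}.
\end{proof}

\begin{corollary}\label{cor:span}
Under the hypotheses of Proposition \ref{prop:unit}, suppose that a nonzero relation of height at most $j$ is supported in $[0,f]$, where $f\le k$. Then $\rho_j([0,k+f])=d$.
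\end{corollary}

\begin{proof}
Let $S_0=N_j([0,k])$ and $S_{l+1}=S_l+yS_l$, so that $S_l\subseteq N_j([0,k+l])$. Put $q_l=k+l+1-\dim_\D S_l$. Then $q_0\le f$ by Lemmas \ref{lem:rank} and \ref{lem:short}. No nonzero finite-dimensional $\D$-subspace of $\D[y^{\pm1}]$ is $y$-stable, so $q_{l+1}=q_l+1-\partial_yS_l\le q_l$.

Suppose that $q_f>0$. Then $q_{l+1}=q_l>0$ for some $l<f$, so $\partial_yS_l=1$. By Lemma \ref{lem:strings}(3), $S_l=\langle\Phi,y\Phi,\dots,y^{k+l-q_l}\Phi\rangle$ for some $\Phi$. Translates of the given relation show that both $y^0$ and $y^{k+l}$ occur in elements of $S_l$. So the lowest and highest terms of $\Phi$ have degrees $0$ and $q_l>0$. Then $\Phi$ generates a proper left ideal containing $S_0$, contrary to Proposition \ref{prop:unit}.

Hence $q_f=0$, and $\Delta_j([0,k+f])=0$ by Lemma \ref{lem:rank}. This says that $\sum_{a=0}^{k+f}y^a[v]_j$ is stable. It contains $v$, so it equals $V$.
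\end{proof}

\section{Improved skew Roos bound for the rank and Hamming metrics}\label{sec:bound}

We keep the notation of Section \ref{sec:rel}. The first lemma exhausts $[0,k]$ by intervals that meet the holes as late as possible.

\begin{lemma}\label{lem:windows}
There are intervals $B_1\subset B_2\subset\cdots$ with $|B_\ell|=\ell$, $B_1\subseteq A$ and $B_{k+1}=[0,k]$, such that
\[
|B_\ell\setminus A|\le\frac\gamma h\max\{1,|B_\ell\cap A|-1\}\qquad(1\le\ell\le k+1).
\]
\end{lemma}

\begin{proof}
For an interval $I\subseteq[1,r]$ let $\omega(I)=\sum_{i\in I}(k_i-k_{i-1}-1)$. We first find intervals $I_2\subset\dots\subset I_r=[1,r]$ with $|I_m|=m$ and
\begin{equation}\label{eq:chain}
\omega(I_m)\le(m-1)\gamma/h.
\end{equation}
Call $I$ \emph{light} if $|I|\ge2$ and $\omega(I)\le\lfloor|I|/2\rfloor\gamma/h$. Light intervals satisfy \eqref{eq:chain}, and $[1,r]$ is light. A light interval of odd size stays light when an end is removed.

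Let $I$ be light of size $2H\ge4$, and let $I^*$ be a half of $I$ with $\omega(I^*)\le H\gamma/(2h)$. Cut $I$ into two intervals $I'\subseteq I^*$ and $I''$, of sizes $2\lfloor H/2\rfloor$ and $2\lceil H/2\rceil$. One of them is light. Descend to it one element at a time, passing through $I^*$ if it is $I'$. Every intermediate interval either has size greater than $H$ or equals $I^*$, so it satisfies \eqref{eq:chain}. Repeating this gives the chain.

Let $I_1$ be a singleton in $I_2$. Attach to $I_m=[i+1,i+m]$ the interval $[k_i,k_{i+m}]$, which has $m+1$ points of $A$ and $\omega(I_m)$ holes. Refine these nested intervals to a chain $(B_\ell)$ starting at an endpoint of the smallest one. If $B_\ell$ has $m\le r$ points of $A$, it lies in the interval attached to $I_m$, and the claim follows from \eqref{eq:chain}. For $\ell=k+1$ the claim is trivial.
\end{proof}

\begin{lemma}\label{lem:partition}
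For $1\le j\le d$ there is a partition $L_1\ge\dots\ge L_j\ge1$ of $d$, depending on $j$, with the following properties.
\begin{enumerate}
\item $\rho_j(B)=\sum_i\min\{L_i,|B|\}$ for every interval $B$.
\item A nonzero relation of height less than $j$ is supported in $[0,L_j]$.
\item $\rho_j(A)\ge\sum_i|B_{L_i}\cap A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set function $\rho_j$ is submodular and translation invariant. Let $a_\ell$ be its increase when an interval of size $\ell$ is extended by one point. Then $a_0=j$, the $a_\ell$ do not increase by Lemma \ref{lem:strings}(2), and their sum is $d$ because $v$ generates $V$. Let $(L_i)$ be the conjugate partition. This gives (1), and (2) follows from $\rho_j([0,L_j])<j(L_j+1)$.

Put $B_0=\emptyset$. If the point of $B_{\ell+1}\setminus B_\ell$ lies in $A$, then submodularity gives $\rho_j(A\cap B_{\ell+1})-\rho_j(A\cap B_\ell)\ge a_\ell$. Summing over these $\ell$ proves (3).
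\end{proof}

\begin{theorem}[Improved skew Roos bound]\label{thm:main}
Suppose that $T_\beta(g)$ contains a Roos pattern $T$ with $r\ge2$. Then
\[
\dist_H(\C)\ge\dist_R(\C)\ge\dist_R(\widehat\C)\ge d(T)\ge\delta+\min\left\{\frac kt,\ r+h\max\left\{0,\frac\delta{\gamma+1}-2\right\}\right\}.
\]
If moreover $r\ge4\gamma$ and $\delta\ge2\gamma+3$, then $d(T)\ge\delta+k/t$.
\end{theorem}

\begin{proof}
Only the bounds on $d=d(T)$ need proof, and we may assume that $d$ is finite and $D<k/t$. Put $\varepsilon=D-r$ and $\lambda=(\gamma+1)/h$. Then $0\le\varepsilon\le\gamma-1$ by Lemma \ref{lem:hull}. It suffices to prove that
\begin{equation}\label{eq:goal}
\delta\le2\gamma+2+\lambda\varepsilon,\qquad\text{and that }\delta\le2\gamma+2\text{ if }r\ge4\gamma.
\end{equation}

Let $f$ be the largest integer with $|B_f\cap A|=1$. Then $f\le k$, and $f\le1+\gamma/h$ by Lemma \ref{lem:windows}. Let $j\le d$ be the largest index whose partition in Lemma \ref{lem:partition} satisfies $L_1>k$ and $L_j>f$. The index $1$ qualifies and the index $d$ does not, so $1\le j<d$. For this partition put
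\[
m_i=|B_{L_i}\cap A|,\qquad e_i=\min\{L_i,k+1\}-m_i,\qquad \eta_i=\min\{1,(m_i-1)/h\}.
\]
Then $m_1=r+1$, $e_1=\gamma$ and $m_1\ge\dots\ge m_j\ge2$. Lemma \ref{lem:windows} gives $e_i\le\gamma\eta_i$, whence
\begin{equation}\label{eq:cost}
1+e_i\le\lambda(m_i-1)+1-\eta_i.
\end{equation}
Lemmas \ref{lem:hull} and \ref{lem:partition}(3) give $\sum_im_i\le\rho_j(A)\le D+j$. Hence
\begin{equation}\label{eq:gain}
j-1\le\sum_{i\ge2}(m_i-1)\le\varepsilon\le\gamma-1.
\end{equation}
By the maximality of $j$, one of the following two cases occurs.

\smallskip\noindent\emph{Case 1: the largest part at index $j+1$ is at most $k$.}
Then $\rho_{j+1}([0,k])=d$. We have $\Delta_j([0,k])\le\Delta_j(A)+e_j$. This follows from Lemmas \ref{lem:short} and \ref{lem:partition}(2) if $L_j\le k$, and directly from Lemma \ref{lem:rank} otherwise, since then $e_j=\gamma$. Therefore
\[
d\le\sum_i(m_i+e_i)+\Delta_j(A)+e_j\le\rho_{j+1}(A)+\sum_ie_i+e_j.
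\]
As $\rho_{j+1}(A)\le D+j+1$, we get
\begin{equation}\label{eq:case1}
\delta\le\gamma+1+\sum_{i\ge2}(1+e_i)+1+e_j.
\end{equation}
Using \eqref{eq:cost}, \eqref{eq:gain} and $\eta_i\ge\eta_j$, we conclude that
\[
\delta\le\gamma+1+\lambda\varepsilon+\gamma(1-\eta_j)+1+\gamma\eta_j=2\gamma+2+\lambda\varepsilon.
\]

\smallskip\noindent\emph{Case 2: the smallest part at index $j+1$ is at most $f$.}
Then a nonzero relation of height at most $j$ is supported in $[0,f]$. Let $j'\ge j$ be least with $\Delta_{j'}(A)\le1$, and let $B=[0,k+f]$. Corollary \ref{cor:span} and Lemma \ref{lem:short} give
\[
d=\rho_{j'}(B)\le\rho_j(B)+f(j'-j)\le\sum_i(m_i+e_i)+f\,\#\{i\mid m_i=r+1\}+f(j'-j).
\]
On the other hand $D+j'\ge\rho_{j'}(A)\ge\sum_im_i+2(j'-j)$. It follows that $\sum_{i\ge2}(m_i-1)+(j'-j)\le\varepsilon$ and
\begin{equation}\label{eq:case2}
\delta\le\sum_i(1+e_i)+f\,\#\{i\mid m_i=r+1\}+(f-1)(j'-j).
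\end{equation}
The index $i=1$ contributes $\gamma+1+f\le\gamma+2+\gamma/h$ to the right-hand side. An index $i\ge2$ with $m_i=r+1$ contributes at most $2\gamma+2\le\lambda(m_i-1)$. Every other index contributes at most $\lambda(m_i-1)+1-1/h$, by \eqref{eq:cost}. Finally $f-1\le\lambda$. With \eqref{eq:gain} we obtain
\[
\delta\le\gamma+2+\gamma/h+\lambda\varepsilon+\gamma(1-1/h)=2\gamma+2+\lambda\varepsilon.
\]

\smallskip
This proves the first part of \eqref{eq:goal}. Now let $r\ge4\gamma$, so that $h\ge2\gamma$ and $f=1$. For $i\ge2$ we have $m_i\le r$ by \eqref{eq:gain}, and $e_i\le(m_i-1)/2$. Hence $1+e_i\le m_i-1$ and $1+2e_i\le m_i$. In Case 1, \eqref{eq:case1} gives $\delta\le2\gamma+2$ if $j=1$, and $\delta\le\gamma+3+\varepsilon\le2\gamma+2$ if $j\ge2$. In Case 2, \eqref{eq:case2} gives $\delta\le\gamma+2+\varepsilon\le2\gamma+1$.
\end{proof}

Since $k/t\ge r$, the bound is never below $\delta+r$. If $t>1$ and $(t,n)=1$, one can replace $\theta$ by $\theta^t$ and apply the theorem to $A/t$, which has fewer holes. For $r\le1$ the set $A$ is itself a progression, and we keep the bound $\delta+r$.

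\begin{corollary}\label{cor:cyclic}
Let $(q,n)=1$ and let $\zeta$ be a primitive $n$-th root of unity over $\F_q$. If a cyclic code of length $n$ over $\F_q$ has the zeros $\zeta^i$ for all $i$ in a Roos pattern $T$ with $r\ge2$, then its Hamming distance satisfies the bounds of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
Take $K=\F_q(\zeta)$ and $[E:K]=n$. Let $c$ be a nonzero word with support $S$, and let $y$ act on the $l$-th coordinate of $E^S$ by $\zeta^l\theta$. The all-one vector $v$ generates this $\theta$-space, by the Vandermonde determinant. The functional $c$ vanishes on $y^iv=(\zeta^{li})_l$ for $i\in T$. So $|S|\ge d(T)$ by Lemma \ref{lem:dist}.
\end{proof}

The improvement cannot be recovered from the Roos bound by another choice of parameters, or from the shift bound.

\begin{example}
Let $A\supseteq\{0,1\}$ have pairwise distinct nonzero differences. Let $n$ be prime, and let $s$ and $n/s$ be large compared with $k$ and $\delta$. Then linear relations with small coefficients hold in $T$ modulo $n$ only if they hold in $A\times[0,\delta-2]\subset\Z^2$.

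The two summands of any Roos pattern inside $T$ lie in short progressions, so each is collinear in $\Z^2$. Each summand is thus vertical or projects injectively into a translate of $A$, and their sizes add up to at most $\delta+r$. So the Roos bound gives at most $\delta+r$ for $\C_T$, for any generator of the Galois group.

A nonempty intersection of translates of $T$ is a translate of $A\times I$ or of $\{0\}\times I$, with $I$ an interval. A strictly decreasing chain of such sets has at most $\delta$ members, so the shift bound gives at most $\delta+1$.

Theorem \ref{thm:main} gives $\delta+k$ for large $\delta$, and here $k\ge r(r+1)/2$. For $A=\{0,1,4,6\}$ and $\delta=17$, it gives $23$, against $20$ for the Roos bound and at most $18$ for the shift bound.
\end{example}

\section{Sharpness of the bound}\label{sec:sharp}

The extremal codes come from sparse polynomials.

\begin{lemma}\label{lem:poly}
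Let $p\ge3$, $e\ge1$ and $\epsilon\in\{0,1\}$. There are a finite field $K$ and coprime polynomials $P,Q$ over $K$, with $\deg P\le e$ and $\deg Q\le e-1+\epsilon$, such that
\[
\Psi(Y)=YQ(Y^p)-P(Y^p)
\]
has degree $ep+\epsilon$ and divides $Y^{n_0}-1$ for some $n_0$ coprime to $p$.
\end{lemma}

\begin{proof}
For $\epsilon=1$ take $\Psi=Y^{ep+1}-1$. Let $\epsilon=0$. Choose a prime $q\equiv1\pmod{p(p-1)}$, and let $\kappa$ be the largest divisor of $q-1$ all of whose prime factors divide $p$. Let $m_0<\dots<m_{2e}$ be the sequence $0,1,p,p+1,\dots,(e-1)p+1,ep$. Put $w_0=0$ and $w_i=w_{i-1}+i\kappa(m_i-m_{i-1})$, and consider
\[
\sum_{i=0}^{2e}(-1)^iZ^{w_i}Y^{m_i}\in\F_q((Z))[Y].
\]
The $i$-th edge of its Newton polygon has slope $i\kappa$ and residual equation $Y^{m_i-m_{i-1}}=1$, where $m_i-m_{i-1}\in\{1,p-1\}$. By Hensel's lemma the polynomial has $ep$ distinct roots in $\F_q((Z))$, each of the form $Z^{-i\kappa}\zeta\omega$ with $\zeta^{p-1}=1$ and $\omega\equiv1\pmod Z$. As $\kappa$ is coprime to $q(p-1)$, every root has a $\kappa$-th root in $\F_q((Z))$.

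These $\kappa$-th roots generate over $\F_q(Z)$ a function field with constant field $\F_q$. By the Hasse--Weil bound, it has places of every sufficiently large degree. Choose one of large prime degree $N>p$, at which $Z$, the roots and their differences are units. Reducing there, we obtain $\Psi$ of the required shape and degree over $K=\F_{q^N}$, whose roots are distinct nonzero $\kappa$-th powers. So $\Psi$ divides $Y^{n_0}-1$ with $n_0=(q^N-1)/\kappa$. This number is coprime to $p$, because $(q^N-1)/(q-1)\equiv N\pmod p$.

Finally, a common root $\xi$ of $P$ and $Q$ would be nonzero, and all its $p$-th roots would be roots of $\Psi$. This is impossible since $(n_0,p)=1$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $r\ge2$, $\gamma\ge1$ and $\delta\ge\gamma+2$. There are arbitrarily long skew cyclic codes $\C$ over finite fields whose defining set contains a Roos pattern with these parameters and $t=1$, and such that
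\[
\dist_R(\C)\le\delta+r+\min\left\{\gamma,\ h\left(\left\lceil\frac\delta{\gamma+1}\right\rceil-2\right)\right\}.
\]
\end{theorem}

\begin{proof}
Take $F=E$, $\C=\C_T$, $p=h+\gamma+1$ and $A=[0,h]\cup[p,r+\gamma]$. This set has $r+1$ elements and $\gamma$ holes, and $t=1$.

First let $s=1$ and $n\ge\delta+k$. If $v$ generates a $\theta$-space of dimension $n$, then $y^av\in[v]_{k+1}$ for $a\in A$. So $d(T)\le\delta+r+\gamma$ by Lemma \ref{lem:compare}.

Next let $s=p$, $e=\lceil\delta/(\gamma+1)\rceil$ and $\epsilon=r-2h$. Take $K,P,Q,\Psi,n_0$ from Lemma \ref{lem:poly}. Let $n$ be any multiple of $n_0$ coprime to $p$, and let $[E:K]=n$. The space $V=E\otimes_KK[Y]/(\Psi)$ with $y=\theta\otimes Y$ is a $\theta$-space generated by $v=1$. The element $Q(Y^p)$ is invertible modulo $\Psi$, and we put $u=Q(Y^p)^{-h}$. For $0\le a\le h$,
\[
y^av=P(x)^aQ(x)^{h-a}u,\qquad y^{p+a}v=xP(x)^aQ(x)^{h-a}u.
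\]
The second formula is needed only for $a\le h-1+\epsilon$. Comparing degrees, $y^av\in[u]_{eh+\epsilon+1}$ for all $a\in A$. Since $\dim V=e(\gamma+1)+eh+\epsilon\ge\delta+eh+\epsilon$, Lemma \ref{lem:compare} gives
\[
d(T)\le\delta+eh+\epsilon=\delta+r+h(e-2).
\]
The better of the two constructions proves the theorem.
\end{proof}

Comparing Theorems \ref{thm:main} and \ref{thm:sharp} gives the following.

\begin{corollary}\label{cor:exact}
Fix $r\ge2$, $\gamma\ge1$ and $\delta\ge\gamma+2$, and consider all skew cyclic codes with a Roos pattern having these parameters and $t=1$. Their least rank distance equals the right-hand side in Theorem \ref{thm:sharp} in each of the following cases:
\[
(\gamma+1)\mid\delta,\qquad r\le3,\qquad r\ge4\gamma,\qquad \delta\le2\gamma+2,\qquad \delta\ge(\gamma+1)(2+\gamma/h).
\]
In every other case it is below that value by less than $h$.
\end{corollary}

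Table \ref{tab} lists some values.

\begin{table}[!htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$r$ & $\gamma$ & $\delta$ & Roos bound & Theorem \ref{thm:main} & Theorem \ref{thm:sharp}\\ \hline
2 & 1 & 5 & 7 & $8^*$ & 8\\ \hline
3 & 3 & 12 & 15 & $16^*$ & 16\\ \hline
3 & 3 & 17 & 20 & $23^*$ & 23\\ \hline
6 & 9 & 35 & 41 & 46 & 47\\ \hline
6 & 9 & 40 & 46 & $52^*$ & 52\\ \hline
20 & 5 & 13 & 33 & $38^*$ & 38\\ \hline
\end{tabular}
\vspace{0.3cm}
\caption{Bounds for patterns with $t=1$. A star marks a lower bound that Theorem \ref{thm:sharp} shows to be attained.}\label{tab}
\end{table}

\section{MRD codes from defining sets}\label{sec:mrd}

Let $T^F$ be the image of $T_\beta(g)$ in $\Z/\mu\Z$. It is shown in \cite[\S6]{ALN} that $\C$ is MRD when $|T^F|=\delta+r-1$. Problem 1 of that paper asks whether this criterion yields codes that do not already satisfy it with $r=0$. For prime $\mu$, a negative answer is given there using Vosper's theorem. The answer is negative for every $\mu$, even if the criterion is strengthened with Theorem \ref{thm:main}.

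\begin{proposition}
Suppose that $T_\beta(g)$ contains a Roos pattern $T$. Let $d_0$ be either $\delta+r$ or a bound given by Theorem \ref{thm:main}, rounded up. If $|T^F|=d_0-1<\mu$, then $T^F$ is an arithmetic progression with difference $1$ or $s$. Hence $T_\beta(g)$ contains a Roos pattern with $r=0$ and $\delta=|T^F|+1$.
\end{proposition}

\begin{proof}
Let $\overline T\subseteq T^F$ be the image of $T$. Consider $E^\mu$, with $y$ acting by $\theta$ followed by the cyclic shift. It is generated by a unit vector. Applying Lemma \ref{lem:dist} to a quotient of dimension $|\overline T|+1$ gives $d_0\le d(T)\le|\overline T|+1\le d_0$. Hence $\overline T=T^F$. Also $k\le\delta+r-2<\mu$, so $A$ has $r+1$ distinct classes modulo $\mu$.

Suppose that $\overline T$ is not a progression with difference $s$. Then none of the sets $A+\{0,s,\dots,is\}$ with $0\le i\le\delta-2$ is such a progression modulo $\mu$. Each of them thus has at least two maximal runs with difference $s$, and gains at least two elements when $\{0,s\}$ is added. Therefore
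\[
r+2\delta-2\le|\overline T|+1=d_0\le\delta+r+\gamma\le r+2\delta-2.
\]
This forces $\delta=\gamma+2\le2\gamma+2$, and then $d_0=\delta+r$. So $\delta=2$ and $\gamma=0$, and $\overline T$ is an interval. The last assertion holds because $T_\beta(g)$ is a union of classes modulo $\mu$.
\end{proof}

\section{Conclusions and open problems}\label{sec:end}

Theorem \ref{thm:main} strengthens the skew Roos bound in both metrics, over any cyclic extension and with no additional hypothesis. By Corollary \ref{cor:exact}, for $t=1$ it is the best possible bound on the rank distance in terms of $\delta$, $r$ and $\gamma$, up to the rounding of $\delta/(\gamma+1)$. We have not determined the effect of that rounding in the remaining cases. Our extremal examples concern the rank metric, and we do not claim sharpness for the Hamming distance of skew cyclic codes, which also depends on $\alpha$.

\begin{problem}
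Determine the least rank distance in the cases left open by Corollary \ref{cor:exact}, where $4\le r<4\gamma$ and $\gamma+1$ does not divide $\delta$.
\end{problem}

\begin{problem}
Can the decoding algorithms of \cite{Munoz} be extended to half of the bound in Theorem \ref{thm:main}?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ALN} G. N. Alfarano, F. J. Lobillo, and A. Neri. Roos bound for skew cyclic codes in Hamming and rank metric. \emph{Finite Fields Appl.} 69 (2021), 101772. arXiv:2002.02327.

\bibitem{ALNW} G. N. Alfarano, F. J. Lobillo, A. Neri, and A. Wachter-Zeh. Sum-rank product codes and bounds on the minimum distance. arXiv:2105.15086.

\bibitem{BGU} D. Boucher, W. Geiselmann, and F. Ulmer. Skew-cyclic codes. \emph{Appl. Algebra Engrg. Comm. Comput.} 18 (2007), 379--389.

\bibitem{CLU} L. Chaussade, P. Loidreau, and F. Ulmer. Skew codes of prescribed distance or rank. \emph{Des. Codes Cryptogr.} 50 (2009), 267--284.

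\bibitem{CFF} L. Chiantini, {\L}. Farnik, G. Favacchio, B. Harbourne, J. Migliore, T. Szemberg, and J. Szpond. Intersection of curves in $\mathbb P^4$. arXiv:2511.15801.

\bibitem{Forney} G. D. Forney, Jr. Minimal bases of rational vector spaces, with applications to multivariable linear systems. \emph{SIAM J. Control} 13 (1975), 493--520.

\bibitem{GLNN} J. G\'omez-Torrecillas, F. J. Lobillo, G. Navarro, and A. Neri. Hartmann--Tzeng bound and skew cyclic codes of designed Hamming distance. \emph{Finite Fields Appl.} 50 (2018), 84--112.

\bibitem{Ham} Y. O. Hamidoune. An isoperimetric method in additive theory. \emph{J. Algebra} 179 (1996), 622--630.

\bibitem{HT} C. R. P. Hartmann and K. K. Tzeng. Generalizations of the BCH bound. \emph{Inform. Control} 20 (1972), 489--498.

\bibitem{LO} S. Ling and B. \"Ozkaya. New bounds on the minimum distance of cyclic codes. \emph{Adv. Math. Commun.} 15 (2021), 1--8.

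\bibitem{vLW} J. H. van Lint and R. M. Wilson. On the minimum distance of cyclic codes. \emph{IEEE Trans. Inform. Theory} 32 (1986), 23--40.

\bibitem{MP} U. Mart\'inez-Pe\~nas. On the roots and minimum rank distance of skew cyclic codes. \emph{Des. Codes Cryptogr.} 83 (2017), 639--660.

\bibitem{Munoz} J. M. Mu\~noz. Decoding up to Hartmann--Tzeng and Roos bounds for rank codes. arXiv:2409.05534.

\bibitem{OHA} H. Ou-azzou, A.-L. Horlemann, and N. Aydin. Bounds and equivalence of skew polycyclic codes over finite fields. arXiv:2507.17571.

\bibitem{PS} M. Piva and M. Sala. A generalization of bounds for cyclic codes, including the HT and BS bounds. arXiv:1306.4849.

\bibitem{Roos} C. Roos. A new lower bound for the minimum distance of a cyclic code. \emph{IEEE Trans. Inform. Theory} 29 (1983), 330--332.

\bibitem{Willis} G. Willis. The structure of totally disconnected, locally compact groups. \emph{Math. Ann.} 300 (1994), 341--363.

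\end{thebibliography}

\end{document}
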